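# Rigid wave packets: a short proof of non-uniqueness for the 3D quasi-geostrophic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novack proved that, for every $\zeta<1/5$, the three-dimensional quasi-geostrophic system has $C^\zeta$ weak solutions with any smooth, compactly supported, nonnegative energy profile. We give a short, self-contained proof. The building blocks are cut-off plane waves with constant coefficients, each translated rigidly along one particle trajectory. The iteration is local, controls only first derivatives, and preserves the prescribed energy exactly. It uses no mollification, inverse divergence operator, stationary phase lemma or commutator estimate. The solutions can be supported in any given ball.

## 1. Introduction

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and $J\xi=(-\xi_2,\xi_1,0)$. For a symmetric matrix field $U$, put
$$F(U)_i=\sum_j\partial_j(JU)_{ji},\qquad \mathcal LU=\operatorname{div}F(U).$$
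If $u=\nabla\Psi$ is smooth, then $\operatorname{div}Ju=0$ and $F(u\otimes u)=(Ju\cdot\nabla)u$. The inviscid quasi-geostrophic system, in the form due to Puel and Vasseur [13], is
$$\partial_tu+F(u\otimes u)=\operatorname{curl}Q,\qquad u=\nabla\Psi,\tag{1.1}$$
with $(\operatorname{curl}Q)_3=0$ on the walls $x_3=0$ and $x_3=2\pi$. As in [12], $u=\nabla\Psi$ is a *weak solution* if
$$\iint u\cdot\partial_t\nabla\phi+u\cdot(Ju\cdot\nabla)\nabla\phi\;dx\,dt=0\qquad\text{for all }\phi\in C_c^\infty(\mathbb R\times\mathbb T^3).$$
Equivalently, in the sense of distributions,
$$\partial_t\operatorname{div}u+\mathcal L(u\otimes u)=0.\tag{1.2}$$

**Theorem 1.** *Let $e:\mathbb R\to[0,\infty)$ be smooth and compactly supported, and let $0<\zeta<1/5$. There are a weak solution $\nabla\Psi\in C^\zeta(\mathbb R\times\mathbb T^3)$ and a field $Q\in L^\infty(\mathbb R;C^{2\zeta}(\mathbb T^3))$ which satisfy (1.1) in distributions, with*
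$$\int_{\mathbb T^3}|\nabla\Psi(t,x)|^2\,dx=e(t)\qquad\text{for all }t.$$
*Moreover, given a nonempty open set $\Omega\subset(0,2\pi)^3$, one can take $\Psi$ and $\operatorname{curl}Q$ compactly supported in $\mathbb R\times\Omega$. In particular, they vanish near the walls.*

Apart from the localization to $\Omega$, this is Novack's theorem [12, Theorem 1.1].

### Previous results

Novack's proof adapts the $1/5$-Hölder constructions for the Euler equations of Isett [9] and Buckmaster, De Lellis, Isett and Székelyhidi [2]. It also uses tools of Buckmaster, Shkoller and Vicol [3]. His solutions vanish near the walls.

Solutions independent of $x_3$ are two-dimensional Euler flows. The first assertion of Theorem 1 therefore also follows from the corresponding theorem for 2D Euler, which can be obtained by the methods of [2, 3], as explained in [12].

For 2D Euler, Giri and Radu [8] constructed nonconservative solutions with any exponent below $1/3$. Du, Li and Ye [7] prescribed strictly positive energy profiles in that range. Both proofs add a Newton iteration to the earlier machinery.

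For the quasi-geostrophic system itself, Boutros, Markfelder and Titi [1] recently used differential inclusions to construct admissible weak solutions in $L^\infty$.

### What is new

The contribution is the proof; the exponent is not improved. There are three simplifications.

1. **Frozen coefficients suffice for the exponent $1/5$.** In [2, 3, 9, 12], phases solve transport equations and amplitudes are functions of a regularized stress. Here each wave has a linear phase and a fixed profile. It depends on the previous stage only through one trajectory and one value of the stress. No derivatives are lost, so no mollification or higher-derivative estimates are needed.

2. **No operator is inverted during the iteration.** Two explicit identities (Lemma 2) handle the transport and the interaction of the waves. The new error is then estimated by the product rule. This replaces the inverse divergence, the frequency projections and the commutator estimates of [12].

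3. **The energy and the walls need no separate estimates.** Each correction of the flux has mean zero, so the energy identity is exact at every stage. Each correction is also supported in a fixed compact set away from the walls.

To my knowledge, the exponent $1/5$ has not been reached in this way before.

Several ideas are borrowed.

- Splitting the equation into a linear system and a pointwise constraint, and localizing waves through potentials, is the method of De Lellis and Székelyhidi [5], following Tartar.
- Waves of equal frequency, parity classes of directions, and a Nash-type decomposition like Lemma 3 come from [6, 4]. Identity (2.2) below expresses Novack's observation that Laplace eigenfunctions are stationary solutions.
- Tracking the material derivative of the stress is due to Isett [9].
- Small cells following the flow, geometric growth of frequencies, and localized energy increments were used for 3D Euler by Isett and Oh [11].
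- Lemma 6 adapts the known double regularity of the Euler pressure [14, 10].

No result from these papers is assumed.

**Notation.** In Sections 2–4, all functions are defined on $\mathbb R\times\mathbb R^3$. The gradient $\nabla$ is spatial, $|\cdot|$ is the Euclidean or operator norm, and $\|\cdot\|$ is the supremum over space and time. The identity matrix is $I$.

## 2. Algebra

Call $(w,V)$ a *correction* if $w=\nabla\psi$ with $\psi\in C_c^\infty$, $V\in C_c^\infty$ is a symmetric matrix field, and
$$\partial_t\operatorname{div}w+\mathcal LV=0,\qquad\int V(t,x)\,dx=0\quad\text{for all }t.$$
Corrections form a vector space. We allow complex values in intermediate steps.

If $w$ is a gradient and the vector $b$ does not depend on $x$, then
$$F(b\otimes w+w\otimes b)=(Jb\cdot\nabla)w+b\operatorname{div}Jw=(Jb\cdot\nabla)w.\tag{2.1}$$

For a constant symmetric matrix $M$ and a scalar function $g$,
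$$\mathcal L(Mg)=p_M(\nabla)g,\qquad\text{where } p_M(\xi)=\xi\cdot JM\xi .$$
We have $p_I=0$, and $p_N(\xi)=\xi_1\xi_2$ for $N=\operatorname{diag}(1,0,0)$.

For unit vectors $k,k'$, put $M_{kk'}=-\frac12(k\otimes k'+k'\otimes k)$. Then $M_{kk'}(k+k')=-\frac12(1+k\cdot k')(k+k')$. Since $\xi\cdot J\xi=0$, this gives
$$p_{M_{kk'}}(k+k')=0.\tag{2.2}$$

**Lemma 2.** *Let $f,g\in C_c^\infty$, let $b=b(t)$ be a smooth vector, and let $M$ be a constant symmetric matrix. The following pairs are corrections:*

(a) $\;w=\nabla\partial_1\partial_2f,\qquad V=b\otimes w+w\otimes b-N\,\Delta(\partial_t+Jb\cdot\nabla)f$;

(b) $\;w=0,\qquad V=M\,\partial_1\partial_2g-N\,p_M(\nabla)g$.

*Proof.* In (a), identity (2.1) gives
$$\partial_t\operatorname{div}w+\mathcal L(b\otimes w+w\otimes b)=\partial_1\partial_2\Delta(\partial_t+Jb\cdot\nabla)f.$$
The last term of $V$ cancels this, because $p_N(\nabla)=\partial_1\partial_2$. In (b),
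$$\mathcal LV=p_M(\nabla)\partial_1\partial_2g-\partial_1\partial_2p_M(\nabla)g=0.$$
In both cases each entry of $V$ is a sum of spatial derivatives of compactly supported functions, so it has mean zero. ∎

We call the sixteen elements of $(\mathbb Z/2\mathbb Z)^4$ *colours*.

**Lemma 3.** *There are $r\in(0,1)$ and pairwise disjoint finite sets $K_c=-K_c$ of unit vectors, one for each colour $c$, with the following properties.*

(i) *If $k,k'\in\bigcup_cK_c$ and $\xi=k+k'\ne0$, then $\xi_1\xi_2\ne0$. In particular, $k_1k_2\ne0$.*

(ii) *For each $c$, every matrix in the cone*
$$\mathcal C=\{sI+E:\ s\ge0,\ E\text{ symmetric},\ |E|\le rs\}$$
*can be written as $\sum_{k\in K_c}\gamma_k^2\,k\otimes k$ with $\gamma_k=\gamma_{-k}\ge0$.*

*Proof.* Consider the six unit vectors $k=(\mathbf e_i\pm\mathbf e_j)/\sqrt2$, $i<j$. The matrices $k\otimes k$ form a basis of the symmetric matrices, and their sum is $2I$. So $I$ has positive coordinates in this basis. This remains true after a small perturbation of the six vectors.

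Choose sixteen perturbed sextuples of unit vectors such that the 96 numbers $|k_1|$ are distinct and nonzero, and likewise the 96 numbers $|k_2|$. These conditions exclude only a nowhere dense set of choices. Let $K_c$ consist of the $c$-th sextuple and its negatives. Then (i) holds.

For small $r$, every symmetric matrix within distance $r$ of $I$ has positive coordinates in all sixteen bases. Multiplying by $s$ and splitting each coordinate equally between $k$ and $-k$ gives (ii). ∎

## 3. One step

Given a vector field $u\in C_c^\infty$, an amplitude $a>0$ and a time scale $\tau>0$, write
$$D=\partial_t+Ju\cdot\nabla,\qquad [f]=a\tau\|\nabla f\|+\tau\|Df\|.\tag{3.1}$$
The seminorm $[f]$ bounds the variation of $f$ on a cell of size $a\tau$ that follows the flow for a time $\tau$.

**Proposition 4.** *There is an absolute constant $C_0\ge1$ with the following property. Let $0<\varepsilon\le1/20$, let $S\in C_c^\infty$ take values in $\mathcal C$, and suppose that*
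$$\tau\|\nabla u\|\le\varepsilon,\qquad[u]\le a,\qquad\|S\|\le3a^2,\qquad[S]\le\varepsilon a^2.$$
*Then there is a real correction $(w,V)$, $w=\nabla\psi$, such that the field $E$ defined by*
$$u\otimes u+S+V=(u+w)\otimes(u+w)+E\tag{3.2}$$
*and the field $w$ satisfy*
$$\|w\|+\varepsilon[w]\le C_0a,\qquad\|E\|+\varepsilon[E]\le C_0\varepsilon a^2.\tag{3.3}$$
*Furthermore, if $f\in C_c^\infty$ and $f\ge\mu$ on $\operatorname{supp}S$, then $f\ge\mu-2[f]$ on the supports of $\psi$, $V$ and $E$.*

*Proof.* Evaluate all functions at $(\tau t,a\tau x)$, divide $u,w$ by $a$, and divide $S,V,E$ by $a^2$. This preserves the class of corrections and reduces the statement to the case $a=\tau=1$.

In this proof, $f=\mathcal O(\varepsilon^p)$ means
$$|f|+\varepsilon|\nabla f|+\varepsilon|Df|\le C\varepsilon^p$$
with an absolute constant $C$. By the product rule, $\mathcal O(\varepsilon^p)\,\mathcal O(\varepsilon^{p'})=\mathcal O(\varepsilon^{p+p'})$. For (3.3), we must achieve $w=\mathcal O(1)$ and $E=\mathcal O(\varepsilon)$.

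**Step 1: moving cells.** Fix a real $h\in C_c^\infty((-\frac34,\frac34))$ with $\sum_{n\in\mathbb Z}h(s-n)^2=1$, and put $\chi(s,y)=h(s)h(y_1)h(y_2)h(y_3)$.

For $m=(n,j)\in\mathbb Z\times\mathbb Z^3$, let $X_m$ be the trajectory
$$X_m'(t)=Ju(t,X_m(t)),\qquad X_m(n)=j.$$
Define
$$u_m(t)=u(t,X_m(t)),\qquad y_m=x-X_m(t),\qquad\chi_m=\chi(t-n,y_m).$$
The *cell* $T_m=\operatorname{supp}\chi_m$ has colour $c(m)=m\bmod2$.

On $T_m$ we have $|t-n|<1$ and $|y_m|<2$. Move from the point $m$ to $(t,X_m(t))$ along the trajectory, and then to $(t,x)$ along a segment. This shows that
$$|f-f(m)|\le2[f]\quad\text{on }T_m\tag{3.4}$$
for every $f\in C_c^\infty$.

On $T_m$ we also have $|u-u_m|\le2\varepsilon$. Moreover $|D(u-u_m)|\le2$, because $u_m'(t)=(Du)(t,X_m(t))$. Finally, $Dy_m=J(u-u_m)$. Hence, on $T_m$,
$$S-S(m)=\mathcal O(\varepsilon),\qquad u-u_m=\mathcal O(\varepsilon),\qquad|Dy_m|\le2\varepsilon.\tag{3.5}$$

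We claim that distinct cells of the same colour are disjoint, and that
$$\sum_m\chi_m^2=1+\mathcal O(\varepsilon).\tag{3.6}$$

Fix $(t,x)$. For each $n$ with $|t-n|<1$, let $z_n$ be the position at time $n$ of the trajectory through $(t,x)$. The difference $d$ of two trajectories satisfies $|d'|\le\varepsilon|d|$. Gronwall's inequality, applied in both time directions, gives
$$|y_m-(z_n-j)|\le2\varepsilon\min\{|y_m|,|z_n-j|\}.$$
If either $y_m$ or $z_n-j$ lies in $[-\frac34,\frac34]^3$, the right side is at most $4\varepsilon<\frac14$. In that case $z_n-j\in(-1,1)^3$.

The indices $(n,j)$ with $|t-n|<1$ and $z_n-j\in(-1,1)^3$ have pairwise distinct colours. This proves the disjointness. It also shows that $\sum_m\chi_m(t,x)^2$ differs from
$$\sum_{n,j}\chi(t-n,z_n-j)^2=1$$
in at most sixteen terms, each by at most $C\varepsilon$. Since $\nabla\chi_m$ and $D\chi_m$ are bounded by an absolute constant, (3.6) follows.

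In particular, each point lies in at most sixteen cells. The sums below therefore preserve $\mathcal O$-bounds.

**Step 2: wave packets.** For each of the finitely many $m$ with $S(m)\ne0$, use Lemma 3 to write
$$S(m)=\sum_{k\in K_{c(m)}}\gamma_{m,k}^2\,k\otimes k.$$
Taking traces shows that the constants $\gamma_{m,k}$ are at most $3$. For $\alpha=(m,k)$, define
$$g_\alpha=\gamma_{m,k}\,\chi_m\exp(ik\cdot y_m/\varepsilon).$$
The operator $D_m=\partial_t+Ju_m\cdot\nabla$ annihilates $y_m$. Thus $D_mg_\alpha$ is given by the same formula as $g_\alpha$, with $\partial_s\chi$ in place of $\chi$.

Let $G$ be $g_\alpha$, $D_mg_\alpha$, or $g_\alpha g_{\alpha'}$ with $\alpha'=(m',k')$. Let $\xi$ be $k$, $k$, or $k+k'$, respectively. For every fixed polynomial $P$,
$$G=\mathcal O(1),\qquad P(\varepsilon\nabla)G=P(i\xi)\,G+\mathcal O(\varepsilon).\tag{3.7}$$
Indeed, by (3.5), the function $\exp(ik\cdot y_m/\varepsilon)$ is $\mathcal O(1)$ on $T_m$. So is each fixed derivative of $\chi$, evaluated at $(t-n,y_m)$. Now expand $P(\varepsilon\nabla)G$ by the product rule. The terms in which every derivative falls on an exponential sum to $P(i\xi)G$. All other terms carry a factor $\varepsilon$.

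We use (3.7) for only finitely many polynomials, determined by the sets $K_c$. Its constants are therefore absolute.

**Step 3: transport.** Apply Lemma 2(a) with $b=u_m$ and $f=-\varepsilon^3g_\alpha/(k_1k_2)$. This gives a correction $(w_\alpha,V_\alpha)$ which, together with its potential, is supported in $T_m$. By (3.7) and (3.5),
$$w_\alpha=ik\,g_\alpha+\mathcal O(\varepsilon)$$
and
$$\begin{aligned}V_\alpha&=u_m\otimes w_\alpha+w_\alpha\otimes u_m+\frac{\varepsilon}{k_1k_2}\,N\,(\varepsilon^2\Delta)D_mg_\alpha\\&=u\otimes w_\alpha+w_\alpha\otimes u+\mathcal O(\varepsilon).\end{aligned}$$
Set $w=\sum_\alpha w_\alpha$. Then $w=\mathcal O(1)$, and
$$\sum_\alpha V_\alpha=u\otimes w+w\otimes u+\mathcal O(\varepsilon).\tag{3.8}$$

**Step 4: interactions.** Symmetrizing in $\alpha$ and $\alpha'$, we have
$$w\otimes w=\sum_{\alpha,\alpha'}M_{kk'}\,g_\alpha g_{\alpha'}+\mathcal O(\varepsilon).\tag{3.9}$$

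Suppose first that $k+k'=0$. Then $m$ and $m'$ have the same colour, so $g_\alpha g_{\alpha'}=0$ unless $m=m'$. Also $M_{k,-k}=k\otimes k$. By (3.5) and (3.6), these terms of (3.9) sum to
$$\sum_m\chi_m^2S(m)=S\sum_m\chi_m^2-\sum_m\chi_m^2\,\big(S-S(m)\big)=S+\mathcal O(\varepsilon).\tag{3.10}$$
Here $m$ runs over all of $\mathbb Z^4$, since indices with $S(m)=0$ contribute nothing on the left.

Suppose next that $\xi=k+k'\ne0$, so that $\xi_1\xi_2\ne0$. Apply Lemma 2(b) with $M=M_{kk'}$ and $g=-\varepsilon^2g_\alpha g_{\alpha'}/(\xi_1\xi_2)$. By (3.7) and (2.2), the resulting correction $(0,V_{\alpha\alpha'})$ satisfies
$$V_{\alpha\alpha'}=\Big(M-\frac{p_M(\xi)}{\xi_1\xi_2}N\Big)g_\alpha g_{\alpha'}+\mathcal O(\varepsilon)=M_{kk'}\,g_\alpha g_{\alpha'}+\mathcal O(\varepsilon).\tag{3.11}$$

Now put
$$V=\sum_\alpha V_\alpha+\sum_{\alpha,\alpha':\,k+k'\ne0}V_{\alpha\alpha'}.$$
Then $(w,V)$ is a correction. It is real, because complex conjugation permutes its terms by reversing the wave vectors. Equations (3.8)–(3.11) give
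$$V=u\otimes w+w\otimes u+w\otimes w-S+\mathcal O(\varepsilon),$$
which says that $E=\mathcal O(\varepsilon)$.

Finally, $\psi$, $V$ and $E$ are supported in the union of $\operatorname{supp}S$ and the cells $T_m$ with $S(m)\neq0$. The last assertion follows from (3.4). ∎

## 4. Iteration

Up to constants, one step multiplies the stress by $\varepsilon$ and the velocity gradient by $\varepsilon^{-2}$. Amplitudes therefore shrink by $\varepsilon^{1/2}$, times by $\varepsilon^2$, and lengths by $\varepsilon^{5/2}$. This is the source of the exponent $1/5$.

**Proposition 5.** *Let $0<\zeta<1/5$, let $u_0\in C_c^\infty$ be a vector field, and let $0\le\rho\in C_c^\infty$. There is a continuous function $\psi$, supported in $\operatorname{supp}\rho$, such that $u=u_0+\nabla\psi$ belongs to $C^\zeta(\mathbb R\times\mathbb R^3)$ and*
$$\partial_t\operatorname{div}(u-u_0)+\mathcal L(u\otimes u-u_0\otimes u_0)=0,$$
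$$\int\big(|u|^2-|u_0|^2\big)\,dx=3\int\rho\,dx\qquad\text{for all }t.$$

*Proof.* **Parameters.** Put $B=8C_0^2/r$. Since $\zeta<1/5$, we can fix $\varepsilon>0$ with
$$B\varepsilon\le\tfrac18,\qquad B^{(1+\zeta)/2}\,\varepsilon^{(1-5\zeta)/2}<1.\tag{4.1}$$
In particular $\varepsilon\le1/64$. Choose $a_0>0$ with $a_0^2\ge\|\rho\|$. For a number $\tau_0>0$ to be fixed shortly, define
$$a_{q+1}^2=B\varepsilon\,a_q^2,\qquad\tau_{q+1}=\frac{\varepsilon^2}{B}\,\tau_q.$$
We write $D_q$ and $[\cdot]_q$ for (3.1) formed with $a_q$, $\tau_q$ and the field $u_q$ constructed below.

Put $A=\|u_0\|+2C_0a_0$, and take $\tau_0$ so small that
$$\tau_0\|\nabla u_0\|\le\varepsilon,\qquad[u_0]_0\le a_0,\qquad\tau_0\big(\|\partial_t\rho\|+2A\|\nabla\rho\|\big)\le\tfrac\varepsilon2a_0^2.\tag{4.2}$$

**Slicing $\rho$.** Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. Set
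$$\rho_q=\int_0^\rho\eta(s/a_q^2)\,ds,\qquad\sigma_q=\rho_q-\rho_{q+1}.$$
Then $\rho_0=\rho$ and $\min(\rho,a_q^2)\le\rho_q\le2a_q^2$. The slice $\sigma_q$ is a smooth function of $\rho$, with derivative in $[0,1]$. Since $a_{q+1}^2\le a_q^2/8$,
$$\begin{gathered}0\le\sigma_q\le2a_q^2,\\ \sigma_q=0\ \text{ where }\rho\le a_{q+1}^2,\qquad\sigma_q\ge\tfrac14a_q^2\ \text{ where }\rho\ge\tfrac12a_q^2.\end{gathered}\tag{4.3}$$

**Induction.** We construct real corrections $(w_q,V_q)$, with $w_q=\nabla\psi_q$ and with $\psi_q,V_q$ supported in $\operatorname{supp}\rho$, such that
$$\|w_q\|+\varepsilon[w_q]_q\le C_0a_q.\tag{4.4}$$
Given these for $p<q$, let $u_q=u_0+\sum_{p<q}w_p$, and define $E_q$ by
$$u_0\otimes u_0+\rho I+\sum_{p<q}V_p=u_q\otimes u_q+\rho_qI+E_q.\tag{4.5}$$
The inductive hypotheses are
$$\begin{gathered}\tau_q\|\nabla u_q\|\le\varepsilon,\qquad[u_q]_q\le a_q,\qquad\|E_q\|\le\tfrac r4a_q^2,\qquad[E_q]_q\le\tfrac\varepsilon2a_q^2,\\ \rho\ge\tfrac12a_q^2\ \text{ on }\operatorname{supp}E_q.\end{gathered}\tag{4.6}$$
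They hold for $q=0$ by (4.2), since $E_0=0$.

Assume them at stage $q$. Summing (4.4) over the earlier stages gives $\|u_q\|\le A$. The ratio $\tau_q/a_q^2$ decreases with $q$, so (4.2) gives
$$[\sigma_q]_q\le[\rho]_q\le\tau_q\big(\|\partial_t\rho\|+2A\|\nabla\rho\|\big)\le\tfrac\varepsilon2a_q^2.$$

Let $S=\sigma_qI+E_q$. By (4.3) and (4.6), $|E_q|\le r\sigma_q$ everywhere, so $S$ takes values in $\mathcal C$. Also
$$\|S\|\le3a_q^2,\qquad[S]_q\le\varepsilon a_q^2,\qquad\rho\ge a_{q+1}^2\ \text{ on }\operatorname{supp}S.$$
Apply Proposition 4 to $u_q$, $S$, $a_q$, $\tau_q$. It provides $(w_q,V_q)$ satisfying (4.4). Comparing (3.2) with (4.5) shows that its error $E$ is exactly $E_{q+1}$.

On the supports of $\psi_q$, $V_q$ and $E_{q+1}$,
$$\rho\ge a_{q+1}^2-2[\rho]_q\ge a_{q+1}^2-\varepsilon a_q^2\ge\tfrac12a_{q+1}^2.$$
This proves all the support requirements.

Next, $D_{q+1}=D_q+Jw_q\cdot\nabla$ and $\|w_q\|\le C_0a_q$. Hence, for every $f$,
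$$[f]_{q+1}\le\frac{\varepsilon^2}{B}(1+C_0)[f]_q\le\frac{\varepsilon^2}{4C_0}[f]_q.$$
From (3.3) and (4.6) we have $[u_{q+1}]_q\le2C_0a_q/\varepsilon$ and $[E_{q+1}]_q\le C_0a_q^2$. Therefore
$$\begin{aligned}
\tau_{q+1}\|\nabla u_{q+1}\|&\le\frac{\varepsilon^2}{B}\cdot\frac{2C_0}{\varepsilon}\le\varepsilon,
&[u_{q+1}]_{q+1}&\le\tfrac\varepsilon2a_q\le a_{q+1},\\
\|E_{q+1}\|&\le C_0\varepsilon a_q^2\le\tfrac r4a_{q+1}^2,
&[E_{q+1}]_{q+1}&\le\tfrac{\varepsilon^2}4a_q^2\le\tfrac\varepsilon2a_{q+1}^2.
\end{aligned}$$
This closes the induction.

**Convergence.** We have $\partial_t=D_q-Ju_q\cdot\nabla$ and $\|u_q\|\le A$. So (4.4) gives
$$\|w_q\|\le C_0a_q,\qquad\|\nabla w_q\|+\|\partial_tw_q\|\le C'/\tau_q,$$
with $C'$ independent of $q$. By interpolation,
$$\|w_q\|_{C^\zeta(\mathbb R\times\mathbb R^3)}\le C''a_q^{1-\zeta}\tau_q^{-\zeta}.$$
The right side is a geometric sequence with ratio $B^{(1+\zeta)/2}\varepsilon^{(1-5\zeta)/2}$, which is less than $1$ by (4.1). Thus $u_q$ converges in $C^\zeta$ to a field $u$.

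The $\psi_q$ are supported in a fixed compact set, so $\|\psi_q\|$ is bounded by a fixed multiple of $\|w_q\|$. Hence $\psi=\sum_q\psi_q$ converges uniformly, and $u=u_0+\nabla\psi$.

Since $\rho_q$ and $E_q$ tend to zero uniformly, (4.5) gives
$$\sum_qV_q=u\otimes u-u_0\otimes u_0-\rho I,$$
with uniform convergence and a common compact support. The two identities that define a correction pass to the limit. The first is the claimed equation, because $\mathcal L(\rho I)=0$. The trace of the second is the claimed energy identity. ∎

## 5. The field $Q$ and the proof of Theorem 1

On $\mathbb T^3$, let $\mathcal T=(-\Delta)^{-1}\operatorname{curl}F$. This is a Fourier multiplier that annihilates constants. Away from the origin, its symbol is smooth and homogeneous of degree zero.

**Lemma 6.** *If $0<\zeta<1/2$ and $u\in C^\zeta(\mathbb T^3)$ is a gradient, then*
$$\|\mathcal T(u\otimes u)\|_{C^{2\zeta}}\le C_\zeta\|u\|_{C^\zeta}^2.$$

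*Proof.* Normalize $\|u\|_{C^\zeta}=1$, and put $Q=\mathcal T(u\otimes u)$. The right side of (2.1) is a gradient, so its curl vanishes. Hence
$$Q=\mathcal T\big((u-b)^{\otimes2}\big)\qquad\text{for every constant vector }b.$$

Choose $\varphi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ with $\sum_{l\ge0}\varphi(2^{-l}\xi)=1$ for $|\xi|\ge1$. Let $Q=\sum_{l\ge0}Q_l$ be the corresponding frequency decomposition. Let $H$ be the tensor-valued Schwartz function whose Fourier transform is $\varphi$ times the symbol of $\mathcal T$. Regarding $u$ as a periodic function on $\mathbb R^3$, we have, for every $b$,
$$Q_l(x)=\int_{\mathbb R^3}H(y)\big(u(x-2^{-l}y)-b\big)^{\otimes2}dy,$$
$$\nabla Q_l(x)=2^l\int_{\mathbb R^3}\nabla H(y)\big(u(x-2^{-l}y)-b\big)^{\otimes2}dy.$$
Taking $b=u(x)$ in these formulas gives $|Q_l|\le C2^{-2\zeta l}$ and $|\nabla Q_l|\le C2^{(1-2\zeta)l}$. So $Q$ is bounded, and
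$$|Q(x)-Q(x')|\le C\sum_{l\ge0}2^{-2\zeta l}\min\{1,2^l|x-x'|\}\le C_\zeta|x-x'|^{2\zeta}.\qquad∎$$

**Proof of Theorem 1.** Choose $0\le\beta\in C_c^\infty(\Omega)$ with $\int\beta=1$. Apply Proposition 5 with
$$u_0=0,\qquad\rho(t,x)=\tfrac13e(t)\beta(x).$$
The resulting $\psi$ is compactly supported in $\mathbb R\times\Omega$. Let $\Psi$ be its periodic extension in space. Then $u=\nabla\Psi$ lies in $C^\zeta(\mathbb R\times\mathbb T^3)$, solves (1.2), and satisfies $\int|u|^2dx=e(t)$ for all $t$.

Put $Q=\mathcal T(u\otimes u)$. By Lemma 6, $Q\in L^\infty(\mathbb R;C^{2\zeta}(\mathbb T^3))$. The distribution
$$Y=\partial_tu+F(u\otimes u)$$
has spatial mean zero, and it is divergence free by (1.2). Since $\operatorname{curl}u=0$,
$$Y=\operatorname{curl}(-\Delta)^{-1}\operatorname{curl}Y=\operatorname{curl}Q.$$
This is (1.1). It also shows that $\operatorname{curl}Q$ vanishes outside the support of $u$, and in particular near the walls. ∎

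## 6. Non-uniqueness from smooth data

Proposition 5 also gives the result whose proof is outlined in the appendix of [12].

**Corollary 7.** *Let $\nabla\Psi^0$ be a smooth solution on $[0,T]\times\mathbb T^2\times[0,2\pi]$, and let $0<\zeta<1/5$. There are infinitely many $C^\zeta$ weak solutions that agree with $\nabla\Psi^0$ for $t\le T/2$ and near the walls.*

*Proof.* Take a nonzero smooth $\rho\ge0$, compactly supported in $(T/2,T)\times(0,2\pi)^3$. Take $u_0\in C_c^\infty$ equal to $\nabla\Psi^0$ near $\operatorname{supp}\rho$, and let $\psi$ be given by Proposition 5.

Since $\psi$ is supported in $\operatorname{supp}\rho$, the first identity of that proposition shows that $\nabla(\Psi^0+\psi)$ is a weak solution. By the second, its energy exceeds that of $\nabla\Psi^0$ by $3\int\rho\,dx$. Different positive multiples of $\rho$ therefore give different solutions. ∎
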